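\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Sampling Rates for Compressed Sensing and\\ Matrix Completion with Adversarial Corruption Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, how many samples the standard convex programs need in compressed sensing and matrix completion when a constant fraction of the data is corrupted. There are three results. 1) An $n\times n$ matrix of rank $r$ and incoherence $\mu$ is recovered exactly from $O(\mu nr\log n/(1-2\tau)^2)$ random entries when each is corrupted with probability $\tau<1/2$, even if an adversary who sees the sample chooses the corrupted values. The recovery is stable under additional noise, and no method improves the order of this bound. The previous bound, due to X.~Li, was $O(\mu nr\log^2n)$, for small $\tau$ and corruption signs fixed in advance. 2) In the sensing model of Cand\`es and Plan, an $s$-sparse signal with random signs is recovered from $O(\mu s\log(2s)\log n)$ measurements when any fixed fraction below one half of them, at given positions, is replaced by adversarial values. For arbitrary signs, $O(\mu s^2\log n)$ measurements suffice. 3) For Walsh measurements the convex program requires both of these orders, whatever its weight parameter. This answers two open problems of Li. The recovery proofs rest on one deviation inequality and construct no dual certificate.
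\end{abstract}

\section{Introduction}

\subsection{Compressed sensing with corruptions}

In compressed sensing (CS), a sparse vector $x\in\R^n$ is reconstructed from $m\le n$ linear measurements \cite{CRT06}. When sensors saturate or fail, some measurements carry errors of unbounded size at unknown positions. The data then have the form
\[
y=Ax+f,
\]
where $A\in\R^{m\times n}$ is the sensing matrix and $f$ vanishes on the reliable measurements. The usual decoder is
\begin{equation}\label{cs}
\min_{\tilde x,\tilde f}\ \|\tilde x\|_1+\lambda\|\tilde f\|_1\quad\text{subject to}\quad A\tilde x+\tilde f=y.
\end{equation}

Li \cite{Li} analyzed \eqref{cs} with a constant proportion of corruptions. For Gaussian $A$ his Theorem 1.1 already has the optimal order, and we do not revisit it. His Theorem 1.2 treats general isotropic rows with coherence $\mu$. It gives exact recovery of an $s$-sparse $x$ if $m\ge C\mu s\log^2n$, at most $\beta m/\mu$ measurements are corrupted for a small constant $\beta$, and both $x$ and $f$ have random signs. He asked whether the signs can be fixed, and whether $\log^2n$ can be lowered to the $\log n$ that suffices for clean data. We answer both questions.

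\subsection{Matrix completion with corruptions}

In matrix completion (MC), the unknown is a matrix $L\in\R^{n\times n}$ of rank $r$, seen only on a set $O\subset[n]\times[n]$ \cite{CR09}. Let $\PP_O$ be the map that sets all entries outside $O$ to zero. We write $O\sim\mathrm{Ber}(\rho)$ if each position belongs to $O$ independently with probability $\rho$. We observe $O$ and
\[
Y=\PP_O(L)+S+Z,
\]
where the gross errors $S$ and the dense noise $Z$ are supported on $O$. The decoder, which goes back to \cite{CSPW,CLMW}, is
\begin{equation}\label{mc}
\min_{\tilde L,\tilde S}\ \|\tilde L\|_*+\lambda\|\tilde S\|_1\quad\text{subject to}\quad\PP_O(\tilde L)+\tilde S=Y.
\end{equation}
For matrices, $\|\cdot\|_*$, $\|\cdot\|$ and $\|\cdot\|_F$ are the nuclear, operator and Frobenius norms, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are taken entrywise.

Theorem 1.3 of \cite{Li} shows that \eqref{mc} is exact for $Z=0$ when $\rho\ge C\mu r\log^2n/n$. There each observed entry is corrupted with a sufficiently small constant probability, and the signs of the errors are fixed before the sample is drawn. Our main result, Theorem \ref{thm:mc}, removes one logarithm, raises the corruption probability to the limit $1/2$, and drops the condition on the signs.

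\subsection{Main results}

We describe two models, each with a recovery theorem and a lower bound. Section 2 contains the lemma common to both. Theorems \ref{thm:cs} and \ref{thm:cslow} are proved in Section 3, and Theorems \ref{thm:mc} and \ref{thm:mclow} in Section 4. Throughout, $n\ge3$ and logarithms are natural.

\subsubsection{CS with general sensing matrices [Model 1]}

As in \cite{CP,Li}, $A$ has $m\le n$ rows $a_i^*/\sqrt m$, where the $a_i$ are independent copies of a random vector $a\in\R^n$ with
\[
\E aa^*=I,\qquad \|a\|_\infty\le\sqrt\mu.
\]
The signal is supported on a fixed set $T$ of size $s\ge1$. Fix disjoint sets $B,B'\subset[m]$, and let $w_i$, $i\in B'$, be independent symmetric signs, independent of $A$. Call $f$ \emph{admissible} if it is supported on $B\cup B'$ and $w_if_i\ge0$ for $i\in B'$. Thus the errors on $B'$ have random signs, while those on $B$ are arbitrary and may depend on $A$, $x$ and $w$. We assume
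\[
\gamma:=1-\frac{2|B|+|B'|}{m}>0.
\]

\begin{theorem}\label{thm:cs}
There are numerical constants $C_0,c_0>0$ such that the following holds in Model 1 with $\lambda=c_0/\sqrt{\log n}$.
\begin{enumerate}
\item[(a)] Suppose the signs of $x$ on $T$ are independent and symmetric, $0<\delta<1$, and
\[
\gamma^2m\ge C_0\,\mu s\log(10s/\delta)\log n.
\]
With probability at least $1-\delta-n^{-3}$, the pair $(x,f)$ is the unique solution of \eqref{cs} for every admissible $f$.
\item[(b)] Suppose $\gamma^2m\ge C_0\,\mu s^2\log n$. With probability at least $1-n^{-3}$, the pair $(x,f)$ is the unique solution of \eqref{cs} for every $x$ supported on $T$ and every admissible $f$.
\end{enumerate}
\end{theorem}

For constant $\gamma$ and $\delta=n^{-3}$, part (a) has the sparsity condition of \cite[Theorem 1.2]{Li}. The tolerated fraction of errors grows from $\beta/\mu$ with random signs to any constant below $1/2$ with adversarial values, or any constant below $1$ with random signs.

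The dependence on $s$ and $n$ is sharp in both parts. In the \emph{Walsh ensemble}, $n=2^k$, coordinates are indexed by $t\in\mathbb F_2^k$, and $a(t)=(-1)^{\omega\cdot t}$ with $\omega$ uniform in $\mathbb F_2^k$. This is an instance of Model 1 with $\mu=1$.

\begin{theorem}\label{thm:cslow}
There is a numerical constant $c>0$, and for each $\beta\in(0,1)$ a number $s_0$, with the following property. Take the Walsh ensemble with $m\le\sqrt n$. Let the support $T$ of $x$ be a fixed subspace of $\mathbb F_2^k$ of size $s\ge s_0$. Let $f$ have a fixed support of size at least $\max(\beta m,\log n)$, and signs that are fixed, or random and independent of $A$. Assume one of the following:
\begin{enumerate}
\item[(a)] the signs of $x$ on $T$ are independent, symmetric and independent of $A$, and $m\le c\beta s\log s\log n$;
\item[(b)] $x$ is positive on $T$, and $m\le c\beta s^2\log n$.
\end{enumerate}
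Then, with probability at least $0.9$, there is no $\lambda>0$ for which $(x,f)$ solves \eqref{cs}.
\end{theorem}

Take $s=n^{1/8}$ with $n$ large. Part (a) shows that the factor $\log^2n$ in \cite[Theorem 1.2]{Li} cannot be lowered, and part (b) shows that this theorem becomes false if the signs of $x$ are fixed. These are the third and the first of the open problems stated after it. By Theorem \ref{thm:cs}, the random signs of $f$ can be dropped. Note that Theorem \ref{thm:cslow} concerns the program \eqref{cs} and says nothing about other decoders.

\subsubsection{MC from corrupted entries [Model 2]}

Let $L=U\Sigma V^*$ be the reduced SVD of a fixed matrix of rank $r\ge1$. Let $\mu_0$ and $\mu_1$ be the smallest numbers with
\[
\max_i\|U^*e_i\|_2^2\le\frac{\mu_0r}{n},\qquad
\max_i\|V^*e_i\|_2^2\le\frac{\mu_0r}{n},\qquad
\|UV^*\|_\infty\le\frac{\sqrt{\mu_1r}}{n}.
\]
The parameter of \cite{Li} is $\mu=\max(\mu_0,\mu_1)$. We have $\mu_0\ge1$, and $\sqrt{\mu_1r}\le\mu_0r$ by Cauchy--Schwarz. The data are generated as follows.
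\begin{enumerate}
\item Draw $O\sim\mathrm{Ber}(\rho)$, where $0<\rho\le1$.
\item Independently, put each position of $O$ into $\Omega$ with probability $\tau$, into $\Omega'$ with probability $\tau'$, and into $\Gamma$ otherwise. Draw an independent matrix $W$ of independent symmetric signs.
\item An adversary who sees all of this picks a set $D\subset O$ with at most $d$ positions in each row and each column.
\item The adversary picks any $S$ supported on $O$ such that $S_{ij}=0$ on $\Gamma\setminus D$ and $W_{ij}S_{ij}\ge0$ on $\Omega'\setminus D$. We call such an $S$ \emph{admissible}.
\end{enumerate}
So $\Omega$ has random positions and adversarial values, $\Omega'$ has random positions and random signs, and $D$ is entirely adversarial. Li's Model 3.1 is contained in the case $\tau'=0$, $d=0$. In this model we set
\[
\gamma:=1-2\tau-\tau'.
\]

\begin{theorem}\label{thm:mc}
There are numerical constants $C_0,c_0>0$ such that the following holds in Model 2. Suppose $\gamma>0$ and
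\begin{equation}\label{rate}
\gamma^2\rho\ge C_0\frac{(\mu_0\log n+\mu_1)r}{n},\qquad d\le\frac{\gamma\rho n}{C_0\mu_0r}.
\end{equation}
Then the interval
\begin{equation}\label{lambda}
\frac{4\sqrt{\mu_1r}}{\gamma\rho n}\le\lambda\le\frac{c_0}{\sqrt{\rho n}+d}
\end{equation}
is nonempty. With probability at least $1-n^{-3}$, simultaneously for all such $\lambda$, all admissible $S$ and all $Z$ supported on $O$, every solution $(\hat L,\hat S)$ of \eqref{mc} obeys
\begin{equation}\label{stable}
\|\hat L-L\|_1\le\frac{8}{\gamma\rho}\|Z\|_1.
\end{equation}
In particular, $(L,S)$ is the unique solution when $Z=0$.
\end{theorem}

For $d=0$, condition \eqref{rate} follows from $\gamma^2\rho\ge2C_0\mu r\log n/n$. One may then take $\lambda=c_0/\sqrt{\rho n}$, which uses no knowledge of $r$, $\mu$, $\tau$ or $\tau'$. Li's value $1/\sqrt{\rho n\log n}$ also lies in \eqref{lambda} under this condition, once $n$ exceeds a numerical constant. For $\rho=1$, the theorem raises the admissible rank in robust PCA from $cn/(\mu\log^2n)$ \cite{CLMW} to $cn/(\mu\log n)$. After division by $n^2$, \eqref{stable} says that the mean absolute error over all entries is at most $8/\gamma$ times $\|Z\|_1/(\rho n^2)$, the noise per expected observation.

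\begin{theorem}\label{thm:mclow}
Let $\tau'=0$, $d=0$, $Z=0$ and $0\le\tau\le1/2$, so that $\gamma=1-2\tau$.
\begin{enumerate}
\item[(a)] Let $n$ be even, $\mu\ge32$, $\mu r\le n$, and
\[
\gamma^2\rho\le\min\Big(\frac12,\ \frac{\mu r\log n}{24n}\Big).
\]
For every estimator there are a matrix $L$ of rank $r$ with $\max(\mu_0,\mu_1)\le\mu$ and a fixed matrix $S_0$ such that, for $S=\PP_\Omega(S_0)$, the estimator returns $L$ with probability at most $\exp(-\sqrt n/8)$.
\item[(b)] Suppose all nonzero entries of $UV^*$ have the same magnitude, and
\[
\gamma^2\rho<\frac{\tau\mu_1r}{8n}.
\]
There is a fixed sign matrix $K$ such that, for $\sgn(S)=\PP_\Omega(K)$, with probability at least $1-8/(\tau nr)-4/(\tau\rho n^2)$ there is no $\lambda>0$ for which $(L,S)$ solves \eqref{mc}.
\end{enumerate}
\end{theorem}

By (a), neither the rate $\mu r\log n/((1-2\tau)^2n)$ nor the threshold $\tau=1/2$ can be improved by any method. By (b), the program \eqref{mc} needs the term $\mu_1$ in \eqref{rate} when $\tau$ is a positive constant. An example for (b) is the block diagonal matrix with $r$ all-ones blocks of size $n/r$, for which $\mu_0=1$ and $\mu_1=r$.

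\subsection{Comparison with existing results, related work and our contribution}

We start with Model 1. Besides \cite{Li}, the closest work is that of Nguyen and Tran \cite{NT} on subsampled orthogonal matrices. They allow a large fraction of errors with $m\ge C\mu^2s\log^2n$, under randomness assumptions on both the signal and the errors. Adcock et al.\ \cite{ABJN} obtain uniform recovery for bounded orthonormal systems, but they need $m$ to exceed the product of $s$ and the number of errors. Su's preprint \cite{Su} states a result with fixed signal signs for the DFT of prime length, an ensemble different from that of Theorem \ref{thm:cslow}. Signals supported on subgroups are a familiar obstruction for clean data \cite{CRT06,BLLMR}. We use them to bound $\lambda$ from below, and we bound $\lambda$ from above by an argument related to the $\ell_1$ quotient property \cite{Woj}.

For Model 2 with a constant corruption probability and general rank, the best earlier sampling rate we know of is Li's $\mu r\log^2n/n$. Errors with random signs and density near one were treated in \cite{GWLCM} for $\rho=1$. Chen, Jalali, Sanghavi and Caramanis \cite{CJSC} combined random and deterministic errors with erasures, and for random signs they require $(1-\tau')^2\rho\ge C\mu r\log^6n/n$. For $\rho=1$, deterministic errors in a fraction $c/(\mu r)$ of each row and column were handled in \cite{HKZ}, following \cite{CSPW}. The nonconvex methods of \cite{YPCC,CGJ} tolerate at most a fraction of order $1/(\mu_0r)$, and their sample sizes are at least quadratic in $r$. Theorem \ref{thm:mc} treats the three kinds of errors together with a single logarithm.

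For clean data, Ding and Chen \cite{DC} reached the rate $\mu_0r\log(2\mu_0r)\log n/n$. Very recently Hariri \cite{Har} and Yan et al.\ \cite{Yan} obtained the optimal rate $\mu_0r\log n/n$, with dual certificates analyzed by trace moments and by U-statistics, respectively. Their recovery theorems allow no corruptions. They do not involve $\mu_1$, so on clean data they are stronger than Theorem \ref{thm:mc} when $\mu_1\gg\mu_0\log n$. Theorem \ref{thm:mclow}(b) shows that this difference is forced by the corruptions. Chen \cite{Chen} had given evidence, based on the planted clique conjecture, that $\mu_1$ matters for every efficient decomposition algorithm. Theorem \ref{thm:mclow}(a) adapts the missed-row argument of Cand\`es and Tao \cite{CT}, also used in \cite{Har,Yan}, to corrupted observations.

We close with the method of proof. The analysis in \cite{Li} builds a dual certificate by the golfing scheme of Gross \cite{Gross}. We instead bound the change in the objective directly, using symmetrization and contraction. Talagrand \cite{Tal} used these tools to sample subspaces of $L_1$. The idea of bounding the resulting linear process through the $\ell_\infty$ norm of a projected sign vector comes from this line of work; see in particular Cohen and Peng \cite{CoP}. Contraction together with an operator norm bound is standard for approximate matrix completion \cite{SS,EvdG}. Our contribution is to combine the two estimates in one norm on the whole space, which for MC is a weighted sum of $\|H\|_1$ and the nuclear norm of the part of $H$ normal to the tangent space at $L$. The second term is exactly what the nuclear norm gains under the perturbation $H$, and this yields exact recovery.

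Gong, Lai and Ma \cite{GLM} recently proved a related $\ell_1$ inequality on the tangent space alone by chaining, for $\rho=1$, $\tau\le c/\log n$ and $r\le c\sqrt{n/\mu_0}/\log n$. Lemma \ref{lem:mcdev} extends it to all $\tau<1/2$ and $r\le c(1-2\tau)^2n/(\mu_0\log n)$.

\section{A Deviation Lemma}

From now on $q=\log n>1$, so that $n^{1/q}=e$, and $\|X\|_{L^q}=(\E|X|^q)^{1/q}$. The letter $C$ denotes a numerical constant that may differ between occurrences. The $\varepsilon_i$ are independent symmetric signs, independent of everything else. We often use the elementary bound
\begin{equation}\label{max}
\Big\|\max_{j\le J}|X_j|\Big\|_{L^q}\le J^{1/q}\max_{j\le J}\|X_j\|_{L^q}.
\end{equation}
We also need two standard results.

\begin{lemma}[Bernstein's inequality in moment form; see {\cite[Chapter 2]{BLM}}]\label{lem:bern}
If the $X_i$ are independent and centered, $|X_i|\le M$ and $\sum_i\E X_i^2\le v$, then $\|\sum_iX_i\|_{L^q}\le C(\sqrt{vq}+Mq)$.
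\end{lemma}

\begin{lemma}[Contraction; {\cite[Theorem 4.12]{LT}}]\label{lem:contr}
Let $I$ be finite, let $\mathcal U\subset\R^I$ be bounded, and let $\varphi_i:\R\to\R$ be $1$-Lipschitz with $\varphi_i(0)=0$. Then
\[
\Big\|\sup_{u\in\mathcal U}\Big|\sum_i\varepsilon_i\varphi_i(u_i)\Big|\Big\|_{L^q}
\le2\Big\|\sup_{u\in\mathcal U}\Big|\sum_i\varepsilon_iu_i\Big|\Big\|_{L^q}.
\]
\end{lemma}

In the next lemma, $|u|$ will correspond to a clean observation, $-|u|$ to an adversarial error, and $\pm u$ to an error with a random sign.

\begin{lemma}\label{lem:dev}
Let $(b_i,\varphi_i)$, $i\in I$, be finitely many independent pairs. Here $b_i$ is a bounded random vector in a finite-dimensional Euclidean space, and $\varphi_i$ is a random one of the four functions $u\mapsto\pm|u|,\ \pm u$. Put
\[
F(h)=\sum_i\varphi_i(\ip{b_i}{h}),\qquad\xi=\sum_i\varepsilon_ib_i.
\]
Let $N_1$ be a fixed norm and $N_2$ a fixed seminorm. Suppose that
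\[
|\ip{\xi}{h}|\le X_1N_1(h)+X_2N_2(h)\quad\text{for all }h,
\]
where $X_1,X_2\ge0$ are random variables and $\|X_j\|_{L^q}\le\alpha_j$ for positive numbers $\alpha_1,\alpha_2$. Then, with probability at least $1-n^{-3}$,
\[
|F(h)-\E F(h)|\le8e^3\big(\alpha_1N_1(h)+\alpha_2N_2(h)\big)\quad\text{for all }h.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the unit ball of the norm $\alpha_1N_1+\alpha_2N_2$, and let $R=\sup_{h\in\mathcal K}|F(h)-\E F(h)|$. By Jensen's inequality, replacing $\E F$ by an independent copy of $F$ can only increase $\|R\|_{L^q}$. The difference of the two copies is a sum of independent symmetric processes, so its law is unchanged when the $i$th term is multiplied by $\varepsilon_i$. The triangle inequality now gives the first bound in
\[
\|R\|_{L^q}\le2\Big\|\sup_{h\in\mathcal K}\Big|\sum_i\varepsilon_i\varphi_i(\ip{b_i}{h})\Big|\Big\|_{L^q}
\le4\Big\|\sup_{h\in\mathcal K}|\ip{\xi}{h}|\Big\|_{L^q}
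\le4\Big\|\frac{X_1}{\alpha_1}+\frac{X_2}{\alpha_2}\Big\|_{L^q}\le8.
\]
The second bound is Lemma \ref{lem:contr}, applied conditionally on all the pairs $(b_i,\varphi_i)$. By Markov's inequality, $\P(R>8e^3)\le e^{-3q}=n^{-3}$. The claim follows because $F$ and $\E F$ are positively homogeneous.
\end{proof}

\section{Proofs of Theorems \ref{thm:cs} and \ref{thm:cslow}}

In this section $h_T$ is the vector that agrees with $h$ on $T$ and vanishes elsewhere, and $\sigma=\sgn(x)$. We let $a$ be an independent copy of the sensing vector, and $\E_a$ the expectation over $a$ alone. Define
\[
N(h)=\E_a|\ip{a}{h}|.
\]
By isotropy, $N$ is a norm and
\begin{equation}\label{iso}
\ip{v}{h}=\E_a\big[\ip{a}{v}\ip{a}{h}\big]\quad\text{for all }v,h.
\end{equation}
If $v$ has at most $j$ nonzero entries, then $|\ip{a}{v}|\le\sqrt{\mu j}\|v\|_2$, and so $|\ip{v}{h}|\le\sqrt{\mu j}\|v\|_2N(h)$. The choices $v=h_T$, $v=h$ and $v=\sigma$ give
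\begin{equation}\label{basic}
\|h_T\|_2\le\sqrt{\mu s}\,N(h),\qquad\|h\|_2\le\sqrt{\mu n}\,N(h),\qquad|\ip{\sigma}{h}|\le\sqrt\mu\,s\,N(h).
\end{equation}

\subsection{Supporting lemmas}

Random signs improve the last inequality in \eqref{basic}.

\begin{lemma}\label{lem:sign}
If the entries of $\sigma$ on $T$ are independent symmetric signs, then with probability at least $1-\delta$,
\[
|\ip{\sigma}{h}|\le3\sqrt{\mu s\log(10s/\delta)}\,N(h)+\tfrac12\|h_{T^c}\|_1\quad\text{for all }h.
\]
\end{lemma}

\begin{proof}
Put $g=\ip{a}{\sigma}$, $t=2\sqrt{\mu s\log(10s/\delta)}$ and $\eta=(\E_a[g^21_{\{|g|>t\}}])^{1/2}$. For fixed $a$ we have $\E_\sigma g^4\le3\|a_T\|_2^4$, and Hoeffding's inequality gives $\P_\sigma(|g|>t)\le2\exp(-t^2/(2\mu s))$. By Cauchy--Schwarz and $\E\|a_T\|_2^2=s$,
\[
\E_\sigma\eta^2\le\sqrt6\,s\exp\Big(-\frac{t^2}{4\mu s}\Big)=\frac{\sqrt6}{10}\delta\le\frac\delta4.
\]
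Hence $\eta\le1/2$ with probability at least $1-\delta$. On this event, split \eqref{iso} according to whether $|g|\le t$, and use Cauchy--Schwarz on the remaining part. With \eqref{basic} this gives
\[
|\ip{\sigma}{h}|\le tN(h)+\eta\|h\|_2\le\big(t+\tfrac12\sqrt{\mu s}\big)N(h)+\tfrac12\|h_{T^c}\|_1,
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{lem:csdev}
Suppose $\mu s\log n\le m\le n$, and let
\[
F(h)=\sum_{i\notin B\cup B'}|\ip{a_i}{h}|-\sum_{i\in B}|\ip{a_i}{h}|-\sum_{i\in B'}w_i\ip{a_i}{h}.
\]
There is a numerical constant $C_1\ge1$ such that, with probability at least $1-n^{-3}$,
\[
|F(h)-\gamma mN(h)|\le C_1\sqrt{m\log n}\,\big(\sqrt{\mu s}\,N(h)+\|h_{T^c}\|_1\big)\quad\text{for all }h.
\]
\end{lemma}

\begin{proof}
The function $F$ has the form in Lemma \ref{lem:dev} with $b_i=a_i$, and $\E F(h)=\gamma mN(h)$. Let $\xi=\sum_i\varepsilon_ia_i$ and $q'=q/(q-1)$. Since $\mu\le n$, \eqref{basic} gives $|\ip{a}{h}|\le\sqrt{\mu n}\|h\|_2\le n^2N(h)$. Therefore
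\[
\big(\E_a|\ip{a}{h}|^{q'}\big)^{1/q'}\le\big((n^2N(h))^{q'-1}N(h)\big)^{1/q'}=e^2N(h).
\]
Apply H\"older's inequality to \eqref{iso} with $v=\xi_T$. We obtain
\[
|\ip{\xi}{h}|\le X_1N(h)+X_2\|h_{T^c}\|_1,\qquad
X_1=e^2\big(\E_a|\ip{a}{\xi_T}|^q\big)^{1/q},\quad X_2=\|\xi\|_\infty.
\]

For fixed $a$, the sum $\ip{a}{\xi_T}=\sum_i\varepsilon_i\ip{a_T}{a_i}$ has terms bounded by $\mu s$ and variance $m\|a_T\|_2^2\le m\mu s$. Fubini's theorem, Lemma \ref{lem:bern} and $\mu sq\le m$ give $\|X_1\|_{L^q}\le C\sqrt{m\mu sq}$.

Each coordinate of $\xi$ has terms bounded by $\sqrt\mu$ and variance $m$. Lemma \ref{lem:bern}, \eqref{max} and $\mu q\le m$ give $\|X_2\|_{L^q}\le C\sqrt{mq}$. Lemma \ref{lem:dev} completes the proof.
\end{proof}

The last lemma is needed only for the lower bound. It is a Walsh version of a classical estimate of Salem and Zygmund \cite{SZ}, and we include a proof. A subspace $T\subset\mathbb F_2^k$ of size $s$ has $s$ characters $\psi:T\to\{\pm1\}$, which are mutually orthogonal. We regard them as vectors in $\R^n$ that vanish outside $T$.

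\begin{lemma}\label{lem:sz}
If $s\ge2^{16}$ and $\sigma$ consists of independent symmetric signs on $T$, then $\max_\psi\ip{\sigma}{\psi}\ge\frac1{12}\sqrt{s\log s}$ with probability at least $1-4/\sqrt s$.
\end{lemma}

\begin{proof}
Let $\theta=\sqrt{(\log s)/(2s)}$ and $X=\sum_\psi e^{\theta\ip{\sigma}{\psi}}$, so that $\E X=s(\cosh\theta)^s$. Two distinct characters agree at exactly $s/2$ points of $T$. Since $\cosh2\theta=2\cosh^2\theta-1\le\cosh^4\theta$,
\[
\E e^{\theta\ip{\sigma}{\psi+\psi'}}=(\cosh2\theta)^{s/2}\le(\cosh\theta)^{2s}\qquad(\psi\ne\psi').
\]
Thus distinct terms of $X$ have nonpositive covariance, and
\[
\frac{\operatorname{Var}X}{(\E X)^2}\le\frac{s(\cosh2\theta)^s}{s^2(\cosh\theta)^{2s}}\le\frac{(\cosh\theta)^{2s}}{s}\le\frac{e^{s\theta^2}}{s}=\frac1{\sqrt s}.
\]
By Chebyshev's inequality, $X\ge\E X/2$ with probability at least $1-4/\sqrt s$. On this event, since $\log\cosh\theta\ge\theta^2/4$ for $0\le\theta\le1$,
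\[
\theta\max_\psi\ip{\sigma}{\psi}\ge\frac{s\theta^2}{4}-\log2=\frac{\log s}{8}-\log2\ge\frac{\log s}{16}.
\]
Divide by $\theta$ and use $\sqrt2/16>1/12$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:cs}}

Take $c_0=1/(2C_1)$ and $C_0=36/c_0^2$. Let $\kappa=3\sqrt{\mu s\log(10s/\delta)}$ in case (a), and $\kappa=\sqrt\mu\,s$ in case (b). In both cases $\kappa\ge\sqrt{\mu s}$, and the hypothesis gives $c_0\gamma\sqrt{m/\log n}\ge2\kappa$ and $m\ge\mu s\log n$. We work on the event of Lemma \ref{lem:csdev}, and in case (a) also on that of Lemma \ref{lem:sign}. Using \eqref{basic} in case (b), we have in both cases
\[
|\ip{\sigma}{h}|\le\kappa N(h)+\tfrac12\|h_{T^c}\|_1\quad\text{for all }h.
\]

Let $f$ be admissible. Every feasible pair has the form $(x+h,f-Ah)$. For real $u$, the difference $|f_i-u|-|f_i|$ equals $|u|$ outside $B\cup B'$, is at least $-|u|$ on $B$, and is at least $-w_iu$ on $B'$. Hence the objective at $(x+h,f-Ah)$ exceeds the objective at $(x,f)$ by at least
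\[
\ip{\sigma}{h}+\|h_{T^c}\|_1+\frac{\lambda}{\sqrt m}F(h).
\]
By Lemma \ref{lem:csdev} and the choice of $\lambda$,
\[
\frac{\lambda}{\sqrt m}F(h)\ge\Big(c_0\gamma\sqrt{\frac{m}{\log n}}-\tfrac12\sqrt{\mu s}\Big)N(h)-\tfrac12\|h_{T^c}\|_1
\ge\tfrac32\kappa N(h)-\tfrac12\|h_{T^c}\|_1.
\]
The excess is therefore at least $\kappa N(h)/2$, which is positive for $h\ne0$. \qed

\subsection{A proof of Theorem \ref{thm:cslow}}

Here $B$ denotes the support of $f$, $m_b=|B|$ and $w_i=\sgn(f_i)$. Since $n\ge s\ge s_0$, both $n$ and $s$ may be taken large in terms of $\beta$. If $(x,f)$ solves \eqref{cs} for some $\lambda>0$, then all one-sided directional derivatives of the objective are nonnegative:
\begin{equation}\label{deriv}
\ip{\sigma}{h}+\|h_{T^c}\|_1+\frac{\lambda}{\sqrt m}\Big(\sum_{i\notin B}|\ip{a_i}{h}|-\sum_{i\in B}w_i\ip{a_i}{h}\Big)\ge0\quad\text{for all }h.
\end{equation}
We test \eqref{deriv} on two directions, neither of which depends on $\lambda$.

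\paragraph{An upper bound on $\lambda$.}
Condition on $w$, and put $R_t=\sum_{i\in B}w_ia_i(t)$ for $t\ne0$. Two distinct nonzero elements of $\mathbb F_2^k$ are linearly independent. Hence the $R_t$ are pairwise independent, and each is a sum of $m_b$ independent symmetric signs.

Let $\ell=\lfloor k/8\rfloor$. For large $n$ we have $(\log n)/8\le\ell\le\log n\le m_b$. Split $B$ into $\ell$ blocks, each of size at least $m_b/(2\ell)$. A sum of $b$ independent symmetric signs has second moment $b$ and fourth moment at most $3b^2$. By the Paley--Zygmund inequality and symmetry, it is at least $\sqrt b/2$ with probability at least $3/32>1/16$. Applying this to every block, we get
\[
\P(R_t\ge u)\ge16^{-\ell}\ge n^{-1/2},\qquad u:=\sqrt{m_b\ell/8}.
\]
Let $J=\{t\ne0:R_t\ge u\}$. Then $\E|J|\ge\sqrt n/2$ and $\operatorname{Var}|J|\le\E|J|$. So $|J|\ge\sqrt n/4\ge m/4$ with probability at least $1-8/\sqrt n$.

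On this event let $h=1_J/|J|$. Then
\[
\|h\|_1=1,\qquad\|h\|_2\le2/\sqrt m,\qquad\sum_{i\in B}w_i\ip{a_i}{h}\ge u.
\]
The vector $h$ is determined by $w$ and the rows in $B$. Given these, $\sum_{i\notin B}|\ip{a_i}{h}|$ has mean at most $m\|h\|_2\le2\sqrt m$. It therefore exceeds $u/2$ with probability at most $4\sqrt m/u\le4\sqrt{8/(\beta\ell)}$. For $n$ large, it follows that with probability at least $0.98$ every $\lambda$ satisfying \eqref{deriv} obeys $1-\lambda u/(2\sqrt m)\ge0$, and hence
\begin{equation}\label{lamup}
\lambda\le\sqrt{\frac{32}{\beta\ell}}\le\frac{16}{\sqrt{\beta\log n}}.
\end{equation}

\paragraph{A lower bound on $\lambda$.}
Choose, as a function of $\sigma$, a character $\psi$ of $T$ attaining $M=\max_\psi\ip{\sigma}{\psi}$. The restriction of $a_i$ to $T$ is a uniformly random character, independent of $\psi$. Thus $\ip{a_i}{\psi}$ equals $s$ with probability $1/s$ and is zero otherwise. By Markov's inequality, $\sum_{i=1}^m|\ip{a_i}{\psi}|\le20m$ with probability at least $0.95$. On this event, \eqref{deriv} with $h=-\psi$ gives
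\begin{equation}\label{lamlow}
M\le20\lambda\sqrt m.
\end{equation}

In case (b), $M=s$. In case (a), Lemma \ref{lem:sz} gives $M\ge\sqrt{s\log s}/12$ with probability at least $0.98$. All the events used hold together with probability at least $0.9$. On their intersection, \eqref{lamup} and \eqref{lamlow} imply $m\ge\beta M^2\log n/320^2$. With $c=10^{-8}$ this contradicts the assumed bound on $m$ in either case. \qed

\medskip
The proof locates the two logarithms in \cite[Theorem 1.2]{Li}. One arises because $\lambda$ must be small enough that the errors are not absorbed into $\tilde x$. The other arises because $\lambda$ must be large enough that the largest Walsh coefficient of $\sgn(x)$ gives no descent direction.

\section{Proofs of Theorems \ref{thm:mc} and \ref{thm:mclow}}

In this section $T=\{UX_1^*+X_2V^*:X_1,X_2\in\R^{n\times r}\}$ is the tangent space at $L$. We use the following standard facts \cite{CR09}. The orthogonal projection onto $T$ is
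\[
\PT X=UU^*X+XVV^*-UU^*XVV^*.
\]
With $\nu=2\mu_0r/n$, it satisfies
\begin{equation}\label{lev}
\|\PT(e_ie_j^*)\|_F^2\le\nu,\qquad\|\PT(e_ie_j^*)\|_\infty\le\nu,
\end{equation}
where the second bound follows from the first by Cauchy--Schwarz. The subgradients of the nuclear norm at $L$ are the matrices $UV^*+X$ with $X\in T^\perp$ and $\|X\|\le1$. Consequently, for every $H$,
\begin{equation}\label{subgrad}
\|L+H\|_*-\|L\|_*\ge\ip{UV^*}{H}+\|\PTp H\|_*\ge-\frac{\sqrt{\mu_1r}}{n}\|H\|_1+\|\PTp H\|_*.
\end{equation}
Finally, for any $G$ and $H$ we have $\ip{G}{H}=\ip{\PT G}{H}+\ip{G}{\PTp H}$, and therefore
\begin{equation}\label{split}
|\ip{G}{H}|\le\|\PT G\|_\infty\|H\|_1+\|G\|\,\|\PTp H\|_*.
\end{equation}

\subsection{Supporting lemmas}

\begin{lemma}\label{lem:op}
Let $O\sim\mathrm{Ber}(\rho)$ with $\rho n\ge\log n$, and let $\xi_{ij}=\varepsilon_{ij}1_{\{(i,j)\in O\}}$. Then $\big\|\,\|\xi\|\,\big\|_{L^q}\le C\sqrt{\rho n}$.
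\end{lemma}

\begin{proof}
Seginer's theorem \cite[Theorem 1.1]{Seg} states that a matrix $\xi$ with iid centered entries satisfies
\[
\E\|\xi\|\le C\big(\E\max_i\|\xi^*e_i\|_2+\E\max_j\|\xi e_j\|_2\big).
\]
Each squared row or column norm is binomial with parameters $n$ and $\rho$. By Jensen's inequality,
\[
\E\max_j\|\xi e_j\|_2^2\le\log\sum_j\E\exp\big(\|\xi e_j\|_2^2\big)\le\log n+(e-1)\rho n\le3\rho n,
\]
and likewise for the rows. Hence $\E\|\xi\|\le C\sqrt{\rho n}$.

A convex $1$-Lipschitz function of independent variables in $[-1,1]$ exceeds its mean by more than $t$ with probability at most $e^{-t^2/8}$ \cite[Theorem 6.10]{BLM}. The operator norm is such a function of the entries. So its $L^q$ norm is at most $\E\|\xi\|+C\sqrt q$, and $q\le\rho n$.
\end{proof}

The next lemma is the only probabilistic statement that the proof of Theorem \ref{thm:mc} uses directly.

\begin{lemma}\label{lem:mcdev}
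Suppose $\rho\ge\mu_0r\log n/n$, and let
\[
F(H)=\|\PP_\Gamma H\|_1-\|\PP_\Omega H\|_1-\ip{\PP_{\Omega'}W}{H}.
\]
There is a numerical constant $C_2\ge2$ such that, with probability at least $1-n^{-3}$, all $H\in\R^{n\times n}$ satisfy
\[
\big|F(H)-\gamma\rho\|H\|_1\big|\le C_2\sqrt{\frac{\rho\mu_0r\log n}{n}}\,\|H\|_1+C_2\sqrt{\rho n}\,\|\PTp H\|_*.
\]
\end{lemma}

\begin{proof}
Put $b_{ij}=1_{\{(i,j)\in O\}}e_ie_j^*$. Let $\varphi_{ij}(u)$ be $-|u|$ on $\Omega$, $-W_{ij}u$ on $\Omega'$, and $|u|$ elsewhere. The pairs $(b_{ij},\varphi_{ij})$ are independent, $F$ has the form in Lemma \ref{lem:dev}, and
\[
\E F(H)=\rho\big((1-\tau-\tau')-\tau\big)\|H\|_1=\gamma\rho\|H\|_1.
\]
The matrix $\xi=\sum_{i,j}\varepsilon_{ij}b_{ij}$ is the one in Lemma \ref{lem:op}. By \eqref{split}, we may apply Lemma \ref{lem:dev} with
\[
N_1(H)=\|H\|_1,\quad X_1=\|\PT\xi\|_\infty,\qquad N_2(H)=\|\PTp H\|_*,\quad X_2=\|\xi\|.
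\]
Lemma \ref{lem:op} gives $\|X_2\|_{L^q}\le C\sqrt{\rho n}$. Each entry $(\PT\xi)_{ij}=\ip{\xi}{\PT(e_ie_j^*)}$ is a sum of independent centered terms. By \eqref{lev}, the terms are bounded by $\nu$ and their total variance is at most $\rho\nu$. Lemma \ref{lem:bern}, \eqref{max} and $\nu q\le2\rho$ give
\[
\|X_1\|_{L^q}\le Ce^2\big(\sqrt{\rho\nu q}+\nu q\big)\le C\sqrt{\frac{\rho\mu_0r\log n}{n}}.\qedhere
\]
\end{proof}

The set $D$ is handled deterministically, by estimates of the kind used in \cite{CSPW,HKZ}.

\begin{lemma}\label{lem:det}
If $D$ has at most $d$ positions in each row and each column, then for all $H$,
\[
\|\PP_DH\|_1\le\frac{3d\mu_0r}{n}\|H\|_1+d\,\|\PTp H\|_*.
\]
\end{lemma}

\begin{proof}
Let $G=\PP_D(\sgn H)$, so that $\|\PP_DH\|_1=\ip{G}{H}$. The absolute row and column sums of $G$ are at most $d$, so $\|G\|\le d$. The entries of $UU^*$ and $VV^*$ are at most $\mu_0r/n$ in magnitude, so $\|UU^*G\|_\infty$ and $\|GVV^*\|_\infty$ are at most $d\mu_0r/n$. Also
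\[
|e_i^*UU^*GVV^*e_j|\le\|U^*e_i\|_2\,\|G\|\,\|V^*e_j\|_2\le d\mu_0r/n.
\]
Thus $\|\PT G\|_\infty\le3d\mu_0r/n$, and \eqref{split} gives the claim.
\end{proof}

\subsection{A proof of Theorem \ref{thm:mc}}

Take $c_0=1/C_2$ and $C_0=64C_2^2$. By \eqref{rate} and $\sqrt{\mu_1r}\le\mu_0r$,
\[
\frac{4\sqrt{\mu_1r}}{\gamma\rho n}\big(\sqrt{\rho n}+d\big)\le\frac4{\sqrt{C_0}}+\frac4{C_0}\le\frac{8}{\sqrt{C_0}}=c_0.
\]
So the interval \eqref{lambda} is nonempty. We work on the event of Lemma \ref{lem:mcdev}, which does not depend on $\lambda$, $D$, $S$ or $Z$.

Let $(\hat L,\hat S)$ be a solution and $H=\hat L-L$, so that $\hat S=S+Z-\PP_OH$. The pair $(L,S+Z)$ is feasible. Hence
\[
\|L+H\|_*+\lambda\|S+Z-\PP_OH\|_1\le\|L\|_*+\lambda\|S+Z\|_1,
\]
and by the triangle inequality,
\begin{equation}\label{opt}
\|L+H\|_*-\|L\|_*+\lambda\big(\|S-\PP_OH\|_1-\|S\|_1\big)\le2\lambda\|Z\|_1.
\end{equation}

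Let $\varphi_{ij}$ be as in the proof of Lemma \ref{lem:mcdev}. On $O\setminus D$, admissibility gives $|S_{ij}-H_{ij}|-|S_{ij}|\ge\varphi_{ij}(H_{ij})$. On $D$ the same difference is at least $-|H_{ij}|\ge\varphi_{ij}(H_{ij})-2|H_{ij}|$. Summing over $O$, we get
\[
\|S-\PP_OH\|_1-\|S\|_1\ge F(H)-2\|\PP_DH\|_1.
\]
Insert this into \eqref{opt}, and apply \eqref{subgrad} and Lemmas \ref{lem:mcdev} and \ref{lem:det}:
\begin{align*}
2\lambda\|Z\|_1\ge{}&\lambda\Big(\gamma\rho-\frac{\sqrt{\mu_1r}}{\lambda n}-C_2\sqrt{\frac{\rho\mu_0r\log n}{n}}-\frac{6d\mu_0r}{n}\Big)\|H\|_1\\
&+\Big(1-\lambda\big(C_2\sqrt{\rho n}+2d\big)\Big)\|\PTp H\|_*.
\end{align*}
The second line is nonnegative, by $C_2\ge2$ and the upper bound in \eqref{lambda}. Each of the three terms subtracted from $\gamma\rho$ is at most $\gamma\rho/4$. For the first this is the lower bound in \eqref{lambda}, and for the other two it follows from \eqref{rate}. Therefore
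\[
2\|Z\|_1\ge\frac{\gamma\rho}{4}\|H\|_1,
\]
which is \eqref{stable}. A solution exists because the objective is continuous and coercive. If $Z=0$, every solution has $H=0$ and $\hat S=S$. \qed

\medskip
In the golfing argument of \cite{Li}, the clean entries are divided into about $\log n$ batches, and each batch needs a sampling rate of order $\mu r\log n/n$. Here the sample is never divided, which saves a logarithm. The values of $S$ on $\Omega$ enter only through $|S_{ij}-H_{ij}|-|S_{ij}|\ge-|H_{ij}|$, which is why they may depend on the sample.

\subsection{A proof of Theorem \ref{thm:mclow}}

\paragraph{Part (a).}
Let $k=\lceil2n/(\mu r)\rceil$, so that $k\le3n/(\mu r)\le n/2$. Let $v$ equal $k^{-1/2}$ on the first $k$ coordinates and zero elsewhere. Let $u$ have entries $\pm\sqrt{2/n}$ on the first $n/2$ coordinates and zero elsewhere.

If $r>1$, put $b=\lfloor n/(2(r-1))\rfloor\ge n/(4(r-1))$. Let the columns of $U_0\in\R^{n\times(r-1)}$ be the normalized indicators of disjoint $b$-element subsets of the last $n/2$ coordinates. Let $Q$ be an orthogonal matrix of order $r-1$ with $\|Q\|_\infty^2\le2/(r-1)$, for instance the discrete cosine transform. Define
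\[
L_u=uv^*+U_0QU_0^*,
\]
omitting the second term if $r=1$.

The matrix $L_u$ has rank $r$ and its nonzero singular values equal $1$, so $UV^*=L_u$. The nonzero values of $\|U^*e_i\|_2^2$ and $\|V^*e_i\|_2^2$ are among $2/n$, $1/k$ and $1/b$, and each is at most $\mu r/n$. The squared entries of the two terms are at most $2/(nk)\le\mu r/n^2$ and $2/((r-1)b^2)\le32r/n^2$, respectively. Thus $\max(\mu_0,\mu_1)\le\mu$ for every $u$.

Let $S_0=-2L_u$ on the block $[n/2]\times[k]$, and $S_0=1$ elsewhere. Draw the $n/2$ signs of $u$ uniformly at random. The data outside the block are independent of $u$ and of the data inside it. In row $i$ of the block, each of the $k$ entries independently is missing with probability $1-\rho$, shows the sign of $u_i$ with probability $\rho(1-\tau)$, and shows the opposite sign with probability $\rho\tau$.

Let $P_+$ and $P_-$ be the laws of one such row under the two signs. Since $\gamma^2\rho\le1/2$, their affinity satisfies
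\[
\sum_z\sqrt{P_+(z)P_-(z)}=\big(1-\rho+\rho\sqrt{1-\gamma^2}\big)^k\ge(1-\gamma^2\rho)^k\ge e^{-2\gamma^2\rho k}\ge n^{-1/4}.
\]
By Cauchy--Schwarz, the least probability of error in guessing one sign is
\[
\frac12\sum_z\min\big(P_+(z),P_-(z)\big)\ge\frac14\Big(\sum_z\sqrt{P_+(z)P_-(z)}\Big)^2\ge\frac1{4\sqrt n}.
\]
The pairs formed by a sign and its row of data are independent, so the best guess of $u$ is made row by row. Any estimator, randomized or not, therefore succeeds with probability at most $(1-1/(4\sqrt n))^{n/2}\le e^{-\sqrt n/8}$ on average over $u$. The same bound then holds for at least one fixed $u$.

\paragraph{Part (b).}
Write $E=UV^*$ and $\alpha=\sqrt{\mu_1r}/n$. The nonzero entries of $E$ have magnitude $\alpha$ and $\|E\|_F^2=r$, so $\|E\|_1=r/\alpha$. Let $K=-\sgn(E)$ on the support of $E$, and $K=1$ elsewhere. Put
\[
X=\|\PP_\Gamma E\|_1-\|\PP_\Omega E\|_1,\qquad\Lambda=\sqrt{\tau\rho n/2}.
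\]

Suppose $(L,S)$ solves \eqref{mc} for some $\lambda>0$. By the optimality conditions, there is a matrix $G$ supported on $O$, with $\|G\|_\infty\le1$ and $G=K$ on $\Omega$, such that $\lambda G$ is a subgradient of the nuclear norm at $L$. In particular $\|\lambda G\|\le1$ and $\ip{\lambda G}{E}=r$. Hence
\[
\lambda^2|\Omega|\le\|\lambda G\|_F^2\le n,\qquad r\le\lambda X.
\]
Eliminating $\lambda$ gives $X\ge r\sqrt{|\Omega|/n}$. So either $|\Omega|<\tau\rho n^2/2$ or $X\ge r\Lambda$.

By Chebyshev's inequality, the first alternative has probability at most $4/(\tau\rho n^2)$. For the second, the hypothesis gives $\E X=\gamma\rho r/\alpha<r\Lambda/2$, and $\operatorname{Var}X\le\rho\|E\|_F^2=\rho r$. Its probability is therefore at most $4\rho r/(r\Lambda)^2=8/(\tau nr)$. \qed

\end{document}
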